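# Nonlinear bounds and optimal flows for balanced heating in three or more dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an insulated domain with balanced heat sources and sinks, stirred by an incompressible flow of mean kinetic energy $Pe^2$. Song, Fantuzzi and Tobasco bounded the thermal dissipation from below by a multiple of $Pe^{-2}$, with a prefactor set by the Hardy norm of the source, and saturated this bound in two planar examples. In dimensions $d\ge3$ we improve both the prefactor and the exponent, for steady and unsteady flows alike, by testing against nonlinear functions of the temperature. The new bound is sharp for concentrated sources, where unsteady flows beat all steady ones by a power of the source radius. It also yields a source in $\mathcal H^1\cap H^{-1}$ for which no flow does better than $Pe^{-1-o(1)}$. Conversely, every such source can be stirred to dissipation $O(Pe^{-1})$. The worst-case exponent is therefore exactly one.

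## 1. Introduction

A fluid that is heated in some places and cooled in others can be kept at a nearly uniform temperature by stirring. How uniform depends on the energy spent and on the shape of the sources. Bounds quantifying this go back to [2–4], and come from testing the advection-diffusion equation against a function of position. In three or more dimensions such tests can miss the main obstruction to transport, which is that a flow can move hot fluid but cannot dilute it.

Let $\Omega\subset\mathbb R^d$ be a bounded, connected Lipschitz domain, and let $f(x)$ have mean zero. The temperature solves
$$
\partial_tT+u\cdot\nabla T=\Delta T+f\ \text{ in }\Omega,\qquad \hat n\cdot\nabla T=0\ \text{ at }\partial\Omega, \tag{1.1}
$$
where $u(x,t)$ is divergence-free with $u\cdot\hat n=0$ at $\partial\Omega$. Writing $\langle\cdot\rangle$ for the average over space and long times, we define
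$$
\mathcal D(f,Pe)=\inf\big\{\langle|\nabla T|^2\rangle:\ \langle|u|^2\rangle\le Pe^2\big\},\qquad Pe>0 .
$$
The same infimum over steady $u$ and $T$ is denoted by $\mathcal D_{\rm st}$.

Song, Fantuzzi and Tobasco [1, Corollary 3.1] used the div-curl inequality of [5] to prove that
$$
\mathcal D(f,Pe)\gtrsim\frac{\left(\int f\xi\right)^2}{\|\nabla\xi\|_2^2+\|\xi\|_{\rm BMO}^2Pe^2} \tag{1.2}
$$
for all test functions $\xi(x)$. As $Pe\to\infty$, the best choice of $\xi$ gives a bound of order $\|f\|_{\mathcal H^1}^2Pe^{-2}$. They matched (1.2) in two planar examples. In one of them the source and sink have radius $\epsilon$, and a pinching flow achieves $\log^2(1/\epsilon)Pe^{-2}$. They left the higher-dimensional version of that example open. They also showed that steady flows achieve the scaling $Pe^{-2}$ exactly when $u\cdot\nabla T=f$ is solvable.

Suragan [6] has since found continuous functions that are not Jacobians, so that for some sources steady planar flows cannot achieve $Pe^{-2}$. His result gives no rate and does not concern unsteady flows. For planar domains with a cold boundary, bounds and flows are obtained in [7–9]. The natural remaining question is whether (1.2) is sharp for every source once time-dependence is allowed. We answer it negatively for all $d\ge3$.

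Section 2 proves a new lower bound for general sources and flows. In its global form, for suitable $0\le\xi\le1$, it reads
$$
\mathcal D(f,Pe)\gtrsim\frac{\left(\int f_+\xi\right)^2}{\|\nabla\xi\|_2^2+\|\nabla\xi\|_2\,Pe+V^{-\frac{d-2}d}\|\nabla\xi\|_2^2\,Pe^2}. \tag{1.3}
$$
Here $f_+$ is the positive part of $f$, and $V$ measures the volume of hot fluid needed to dispose of the heat (Theorem 2.1). The idea is simple. Only a little fluid can be pushed through a small source, so that fluid becomes very hot. It then stays hot until it reaches a sink or diffuses, and either outcome costs dissipation.

Section 3 shows that the new bound is sharp for a concentrated source and sink, at all radii and all $Pe$ (Theorem 3.1). For example, if $d=3$ and both radii equal $\epsilon$, then
$$
\mathcal D\sim\min\left\{\frac1\epsilon,\ \frac1{\epsilon^{1/2}Pe},\ \frac1{\epsilon^{2/3}Pe^2}\right\},\qquad
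\mathcal D_{\rm st}\sim\min\left\{\frac1\epsilon,\ \frac1{\epsilon^{1/2}Pe},\ \frac1{\epsilon\log(1/\epsilon)Pe^2}\right\}. \tag{1.4}
$$
By comparison, (1.2) gives at most $\log^2(1/\epsilon)Pe^{-2}$. The optimal unsteady scaling is achieved by collecting the hot fluid into packets and sending them to the sink one at a time.

Section 4 proves an upper bound for arbitrary sources:
$$
\mathcal D(f,Pe)\lesssim\frac{\|f\|_{\mathcal H^1}\|f\|_{H^{-1}}}{Pe}. \tag{1.5}
$$
Section 5 shows that the exponent here is optimal when $d\ge3$. One fixed $f\in\mathcal H^1\cap H^{-1}$ has $\mathcal D\gtrsim(Pe\log^2Pe)^{-1}$ for all large $Pe$. For Lebesgue norms we obtain a law without logarithms:
$$
\sup_{\|f\|_{p_*}\le1}\mathcal D(f,Pe)\sim\frac1{Pe},\qquad p_*=\frac{4d}{3d+2}. \tag{1.6}
$$
The supremum is infinite for every smaller exponent. Section 6 lists what remains open.

### 1.1. Notation

We write $X\lesssim Y$ if $X\le CY$, and $X\sim Y$ if also $Y\lesssim X$. Constants may depend on $\Omega$, $d$ and fixed profile functions. The $L^p$ norm is $\|\cdot\|_p$, and $f=f_+-f_-$ is the splitting into positive and negative parts. For mean-free $f$ we set $\|f\|_{H^{-1}}=\|\nabla\Delta^{-1}f\|_2$, with $\Delta^{-1}$ the Neumann inverse Laplacian. The norm $\|f\|_{\mathcal H^1}$ is the Hardy norm of the extension of $f$ by zero. The uncentered Hardy–Littlewood maximal operator is $M$. The average $\langle\cdot\rangle$ uses the limit superior in time.

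Velocities belong to $L^2_{\rm loc}([0,\infty);L^2(\Omega))$ and are orthogonal to gradients of $H^1(\Omega)$ functions. For $f\in L^1$, a solution of (1.1) is any $T\in L^2_{\rm loc}([0,\infty);H^1(\Omega))$ such that
$$
\frac d{dt}\int T\phi=\int(f-u\cdot\nabla T)\phi-\nabla T\cdot\nabla\phi\qquad\text{for all }\phi\in H^1\cap L^\infty .
$$
We take $T$ to be mean-free. Our lower bounds hold for all such solutions. Our upper bounds use bounded velocities, for which the usual linear theory applies.

We use the following case of [1, Theorem 2.1]. If $f$ and $u$ are bounded, and $\eta$ is Lipschitz and time-periodic with constant spatial mean, then
$$
\langle|\nabla T|^2\rangle\le\big\langle|\nabla\eta|^2+|\nabla\Delta^{-1}(\partial_t\eta+u\cdot\nabla\eta-f)|^2\big\rangle. \tag{1.7}
$$

## 2. Nonlinear bounds on energy-constrained flows

We need a bound that can be summed over disjoint regions, so we use a linear time average. Fix a free ultrafilter on $\mathbb N$, and let $\overline\varphi$ be the limit of $\frac1n\int_0^n\varphi\,dt$ along it. This average is positive, obeys the Hölder and Jensen inequalities, and is at most the limit superior. It vanishes on derivatives of bounded absolutely continuous functions.

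**Theorem 2.1.** *Let $d\ge3$. Let $U$ be either a ball $B_\rho\subset\Omega$, or $\Omega$ itself, in which case $\rho=\infty$. Let $\xi$ be a non-constant Lipschitz function with $0\le\xi\le1$, supported in $B_{\rho/2}$ in the first case. Set*
$$
m=\int f_+\xi,\qquad K=\int|\nabla\xi|^2,\qquad V=\min\left\{\rho^2K,\ \frac{m^2}{s^2}\right\},
$$
*where $s=\|f_-\|_{L^2(U)}+|U|^{-1/2}\|f_+\|_{L^1(U)}$. There are $c_0,\mu>0$, depending only on $d$ in the first case and on $\Omega$ in the second, with the following property. If $\|\xi\|_2^2\le c_0V$, then every solution of (1.1) satisfies*
$$
\overline{\int_U|\nabla T|^2}\ \ge\ \frac{\mu\,m^2}{K+\sqrt{KE}+V^{-\frac{d-2}d}KE} \tag{2.1}
$$
*for every positive $E\ge\overline{\int_U|u|^2}$.*

*Remark 2.1.* The hypothesis on $\xi$ says that the source is more concentrated than the nearby sinks. In the advective limit, (2.1) exceeds the elementary bound $m^2/E$ by the factor $V^{(d-2)/d}/K$, which can be arbitrarily large. The theorem complements (1.2), and one should use whichever bound is larger. Testing against truncations of the solution is a classical device of De Giorgi and Stampacchia [10].

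*Proof.* Norms in this proof are taken over $U$. Let $D$ be the left side of (2.1), and put
$$
\Lambda=V^{(d-2)/d},\qquad \Theta=\frac m{8\sqrt{KE}}.
$$
Suppose (2.1) fails for a small $\mu\le1$. Then
$$
KD\le\mu m^2,\qquad D/\Theta\le8\mu m,\qquad D/\Theta^2\le64\mu\Lambda. \tag{2.2}
$$

**A balance law.** If $U=\Omega$, let $\zeta=1$. Otherwise, let $\zeta$ be a cutoff equal to $1$ on $B_{\rho/2}$ and $0$ outside $U$, with $0\le\zeta\le1$ and $|\nabla\zeta|\le2/\rho$. Define
$$
T_\zeta(t)=\frac{\int\zeta^2T}{\int\zeta^2},\qquad\theta=T-T_\zeta,\qquad h=f_-+\dot T_\zeta .
$$
For Lipschitz $\psi$, and $G\in C^2$ with $G'$ and $G''$ bounded,
$$
\frac d{dt}\int\psi G(\theta)=\int\psi G'(\theta)(f_+-h)+G(\theta)\,u\cdot\nabla\psi-G'(\theta)\nabla T\cdot\nabla\psi-\psi G''(\theta)|\nabla T|^2. \tag{2.3}
$$
To see this, mollify (1.1) in time and test against $\psi G'$ of the mollified $\theta$. The limit is justified because $u\cdot\nabla T\in L^1$ and $\nabla T\in L^2$, locally in time. Incompressibility then moves the derivative in the advection term onto $\psi$.

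We claim that
$$
\overline{\|h\|_2}\le C_0\,m/\sqrt V. \tag{2.4}
$$
If $U=\Omega$, then $\dot T_\zeta=0$ and this is immediate. If $U$ is a ball, testing (1.1) against $\zeta^2$ gives
$$
\overline{\|h\|_2}\lesssim s+\sqrt{DE/|U|}+\sqrt D/\rho .
$$
We have $s\sqrt V\le m$ and $\sqrt{DV}/\rho\le\sqrt{KD}\le m$. Also $V\le m^2/s^2\le|U|$, so (2.2) gives
$$
\frac{VDE}{|U|}\le\frac{m^2\Lambda V}{K|U|}\le\frac{m^2\Lambda\rho^2}{|U|}\lesssim m^2.
$$
This proves (2.4).

**The source acts at extreme temperatures.** Fix a smooth nondecreasing $\gamma$ with $\gamma=0$ on $(-\infty,1]$, $\gamma=1$ on $[2,\infty)$ and $\gamma'\le2$. Let $\Gamma(a)=\int_{-\infty}^a\gamma$. Then $\gamma^2\le4\Gamma$ and $\Gamma(a)\le a\,1_{a>1}$.

Apply (2.3) with $\psi=\xi$ and
$$
G'(\theta)=1-\gamma(\theta/\Theta)-\gamma(-\theta/\Theta),\qquad G(0)=0 .
$$
Here $|G|\le2\Theta$, $0\le G'\le1$ and $|G''|\le2/\Theta$. Averaging in time yields
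$$
\overline{\int\xi f_+G'(\theta)}\le\overline{\int\xi|h|}+2\Theta\sqrt{KE}+\sqrt{KD}+\frac{2D}\Theta
\le\Big(C_0\sqrt{c_0}+\frac14+\sqrt\mu+16\mu\Big)m .
$$
This is at most $m/2$ if $c_0$ and $\mu$ are small. Hence, for one choice of sign in $\vartheta=\pm\theta/\Theta$,
$$
\overline J\ge\frac m4,\qquad\text{where }J(t)=\int\xi f_+\gamma(\vartheta)\in[0,m]. \tag{2.5}
$$

**Disposing of this heat requires volume.** Set $2^*=2d/(d-2)$ and
$$
Y=\int\zeta^2\Gamma(\vartheta),\qquad Z=\int_U|\vartheta|^{2^*}.
$$
Then $Y\le Z$. The Sobolev–Poincaré inequality and (2.2) give
$$
\overline{Z^{(d-2)/d}}\le C\mu\Lambda. \tag{2.6}
$$
Now use (2.3) with $\psi=\zeta^2\ge\xi$ and $G'=\gamma(\vartheta)$. Since $\|\zeta\gamma(\vartheta)\|_2\le2\sqrt Y$, we obtain
$$
J\le\pm\Theta\dot Y+2\|h\|_2\sqrt Y+\frac{4\Theta}\rho\|u\|_2\|\zeta\Gamma(\vartheta)\|_2+\frac8\rho\|\nabla T\|_2\sqrt Y+\frac2\Theta\|\nabla T\|_2^2. \tag{2.7}
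$$

An unsteady flow could make $Y$ very large at rare times. To discard those times, multiply (2.7) by
$$
\lambda=\Big(1-\frac Y{c_1V}\Big)_+,\qquad0<c_1\le1 .
$$
The product $\lambda\dot Y$ is the derivative of a bounded function, so its average is zero. Moreover $1-\lambda\le(Z/c_1V)^{(d-2)/d}$. Thus (2.5) and (2.6) give
$$
\overline{\lambda J}\ge\Big(\frac14-\frac{C\mu}{c_1}\Big)m .
$$
Where $\lambda>0$ we have $Y\le c_1V$, and Hölder's inequality gives
$$
\|\zeta\Gamma(\vartheta)\|_2^2\le Y^{\frac4{d+2}}Z^{\frac{d-2}{d+2}}\le V^{\frac4{d+2}}Z^{\frac{d-2}{d+2}}.
$$
By Jensen's inequality and (2.6), it follows that $\overline{\lambda\|\zeta\Gamma(\vartheta)\|_2^2}\le(C\mu)^{d/(d+2)}V$.

Insert these estimates into (2.7), and use (2.2), (2.4) and $\sqrt V/\rho\le\sqrt K$. After division by $m$,
$$
\frac14-\frac{C\mu}{c_1}\le2C_0\sqrt{c_1}+(C\mu)^{\frac d{2d+4}}+8\sqrt\mu+16\mu .
$$
Choosing first $c_1$ and then $\mu$ small gives a contradiction. ∎

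## 3. Concentrated heating

Let $d\ge3$, write $x=(z,x')\in\mathbb R\times\mathbb R^{d-1}$, and suppose that $\Omega\supset[-3,3]^d$. Place a source of radius $\epsilon$ at $x_+=(z_+,0)=(-1,0)$, and a sink of radius $\delta\ge\epsilon$ at $x_-=(z_-,0)=(1,0)$:
$$
f_+=\epsilon^{-d}P'\Big(\frac{z-z_+}\epsilon\Big)\,q\Big(\frac{x'}\epsilon\Big),\qquad
f_-=\delta^{-d}P'\Big(\frac{z-z_-}\delta\Big)\,q\Big(\frac{x'}\delta\Big).
$$
The fixed profile $P\in C^{1,1}$ increases from $0$ to $1$ across $[-1,1]$ and is constant on either side. The profile $q$ is a radial Lipschitz probability density supported in the unit ball. The relevant parameter is
$$
\Phi=\epsilon^{(d-2)/2}Pe,
$$
the largest rate at which fluid can be pushed through the source.

**Theorem 3.1.** *There is $\epsilon_0>0$ such that, for all $0<\epsilon\le\delta\le\epsilon_0$ and $Pe>0$,*
$$
\mathcal D\sim\min\left\{\frac1{\epsilon^{d-2}},\ \frac1\Phi,\ \frac{\delta^{d-2}+\epsilon^{(d-2)^2/d}}{\Phi^2}\right\},\qquad
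\mathcal D_{\rm st}\sim\min\left\{\frac1{\epsilon^{d-2}},\ \frac1\Phi,\ \frac{\delta^{d-2}+\Lambda_\epsilon}{\Phi^2}\right\},
$$
*where $\Lambda_\epsilon=1/\log(1/\epsilon)$ if $d=3$, and $\Lambda_\epsilon=\epsilon^{(d-2)(d-3)/(d-1)}$ if $d\ge4$.*

*Remark 3.1.* If $\delta=\epsilon$ and $Pe$ is large, then $\mathcal D_{\rm st}/\mathcal D$ diverges like a power of $1/\epsilon$. Thus the best steady flows, studied in [1, Section 4], can be far from optimal. Notice also that the advective prefactor grows with the radius of the sink, whereas $\|f\|_{\mathcal H^1}\sim\log(1/\epsilon)$ for every $\delta$.

### 3.1. Proof of the lower bounds

**General flows.** Take $\xi=1$ on $B_{2\epsilon}(x_+)$, supported in $B_{3\epsilon}(x_+)$, with $|\nabla\xi|\lesssim1/\epsilon$. Let $E=|\Omega|Pe^2$. Then
$$
m=1,\qquad K\sim\epsilon^{d-2},\qquad\|\xi\|_2^2\sim\epsilon^d,\qquad\sqrt{KE}\sim\Phi .
$$
With $U=B_1(x_+)$ we have $V\sim\epsilon^{d-2}$. Theorem 2.1 applies for small $\epsilon_0$ and gives the claim with numerator $\epsilon^{(d-2)^2/d}$.

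The other numerator matters only if $\delta^d\ge\epsilon^{d-2}$. In that case take $U=\Omega$. Now $V\sim\delta^d\ge\epsilon^{-2}\epsilon^d$, so the theorem applies again and gives the numerator $\delta^{d-2}$.

**Steady flows.** It remains to obtain the numerator $\Lambda_\epsilon$. Use the notation of the last proof with $U=\Omega$. We may assume the first two inequalities in (2.2), since otherwise there is nothing to prove. As $\xi h=0$, these two inequalities imply (2.5).

Let $\Sigma_R=\partial B_R(x_+)$. Approximating the indicator of $B_R(x_+)$ by $\psi$ in (2.3) gives, for almost every $R\in(1/2,1)$ and small $\mu$,
$$
\frac18\le J-\frac{2D}\Theta\le\int_{\Sigma_R}\Theta\,\Gamma(\vartheta)|u|+\gamma(\vartheta)|\nabla T| .
$$
Choose $R$ so that $\int_{\Sigma_R}|u|^2\lesssim E$ and $\int_{\Sigma_R}T^2+|\nabla T|^2\lesssim D$. Both $\gamma(a)$ and $\Gamma(a)$ are at most $|a|^{k/2}$ when $k\ge2$. Therefore
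$$
1\lesssim\big(\Theta\sqrt E+\sqrt D\big)\|\vartheta\|_{L^k(\Sigma_R)}^{k/2}\lesssim K^{-1/2}\big(C_k\sqrt D/\Theta\big)^{k/2},
$$
where $C_k$ is a fixed multiple of the norm of the embedding $H^1(\Sigma_R)\subset L^k(\Sigma_R)$. Hence
$$
D\ge C_k^{-2}\Theta^2(cK)^{2/k}.
$$
If $d\ge4$, take $k=2(d-1)/(d-3)$. If $d=3$, take $k=\log(1/\epsilon)$ and use $C_k\lesssim\sqrt k$, which holds on two-dimensional spheres. In both cases $D\gtrsim\Lambda_\epsilon/\Phi^2$. ∎

### 3.2. Proof of the upper bounds

Each construction consists of a bounded velocity $v$ and a Lipschitz function $\theta$, steady or time-periodic, with $\int|v|^2\lesssim\epsilon^{2-d}$ at all times. For a small constant $c$, the flow $u=c\Phi\,v(x,c\Phi t)$ meets the energy constraint. Taking $\eta=\theta(x,c\Phi t)/(c\Phi)$ in (1.7) and using Sobolev embedding gives
$$
\langle|\nabla T|^2\rangle\lesssim\Phi^{-2}\sup_t\|\nabla\theta\|_2^2+\sup_t\|\partial_t\theta+v\cdot\nabla\theta-f\|_{2d/(d+2)}^2. \tag{3.1}
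$$
We take $\epsilon_0$ small enough that the radii $r$ used for jets and packets below are at most $1/100$.

**No flow.** The choice $v=0$, $\theta=0$ gives $\mathcal D_{\rm st}\lesssim\epsilon^{2-d}$.

**Nozzles.** The remaining flows use a higher-dimensional form of the pinching flow in [1]. Given $r\in[\epsilon,1/100]$, define a width $w(z)$ as follows. It equals $\epsilon$ for $|z-z_+|\le\epsilon$, and $\delta$ for $|z-z_-|\le\delta$. Moving away from these intervals, it changes with slope $\pm1$ until it reaches $r$, and then stays there. Set
$$
y=\frac{x'}{w(z)},\qquad b=w^{1-d}(1,w'y),\qquad P_+=P\Big(\frac{z-z_+}\epsilon\Big),\qquad P_-=P\Big(\frac{z-z_-}\delta\Big).
$$
We call $\{|y|\le1\}$ the tube. Direct differentiation gives
$$
b\cdot\nabla y=0,\qquad b\cdot\nabla\big(P_\pm q(y)\big)=f_\pm. \tag{3.2}
$$

Any compactly supported Lipschitz map $A:\mathbb R^d\to\mathbb R^{d-1}$ defines a divergence-free field $(\nabla'\cdot A,-\partial_zA)$. Let $\chi$ denote a radial cutoff, equal to $1$ on the unit ball and $0$ outside its double. For a cutoff $Q(z)$, let $v[Q]$ be the field defined by
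$$
A=\frac1{d-1}Q(z)\,w^{2-d}\chi(y)\,y .
$$
It equals $b$ in the tube wherever $Q$ is locally $1$. Also,
$$
\int|v[Q]|^2\lesssim\int\big(Q^2+w^2Q'^2\big)w^{1-d}\,dz. \tag{3.3}
$$

**Pinching followed by diffusion.** Suppose $r=\Phi^{1/(d-2)}$ lies in $[\epsilon,1/100]$. Let $\psi(z)$ fall linearly from $1$ at $z=2r$ to $0$ at $z=3r$, and be constant on either side. Near the source take
$$
\theta=P_+q(y)\,\psi(z-z_+),\qquad v=v[Q],
$$
where $Q=1$ for $|z-z_+|\le3r$ and $Q$ falls linearly to $0$ at $|z-z_+|=4r$. If $\delta\le r$, do the same at the sink with $-P_-$. Otherwise do nothing there.

Then $\int|v|^2\lesssim\epsilon^{2-d}$ and $\|\nabla\theta\|_2^2\lesssim r^{d-2}$. By (3.2), the residual $v\cdot\nabla\theta-f$ consists of two bumps of unit mass, each spread over a scale at least $r$. So (3.1) gives
$$
\mathcal D_{\rm st}\lesssim r^{d-2}\Phi^{-2}+r^{2-d}=2/\Phi .
$$
If $r<\epsilon$ or $r>1/100$, then $1/\Phi$ is, up to a constant, no smaller than the first or third entry of the claimed minimum, respectively. No construction is needed in those cases.

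**Steady jets for $d\ge4$.** Take $r=\epsilon^{(d-2)/(d-1)}$. Let $Q$ equal $1$ for $|z|\le3/2$ and vanish for $|z|\ge2$. Set $v=v[Q]$ and $\theta=(P_+-P_-)q(y)$. Then $v\cdot\nabla\theta=f$, and
$$
\int|v|^2\lesssim\epsilon^{2-d}+r^{1-d}=2\epsilon^{2-d},\qquad
\|\nabla\theta\|_2^2\lesssim\int_{-2}^2w^{d-3}\,dz\lesssim r^{d-3}+\delta^{d-2}.
$$
Since $r^{d-3}=\Lambda_\epsilon$, this is the required bound.

**Steady jets for $d=3$.** To gain the logarithm, we give the jet a uniform temperature and surround it with still fluid. Take $r=\sqrt\epsilon$, the same $Q$, and
$$
A=Q(z)\chi(x')\,w^{-1}\mathcal Y(x'/w),\qquad\mathcal Y(y)=\frac y{|y|^2}\int_0^{|y|}q(a)\,a\,da .
$$
We have $\nabla\cdot\mathcal Y=q$, and $w^{-1}\mathcal Y(x'/w)=x'/(2\pi|x'|^2)$ outside the tube. Hence, in the cylinder $\{|z|<3/2,\ |x'|<1\}$, the velocity vanishes outside the tube and has axial component $w^{-2}q(y)$ inside it. Its total energy is $\lesssim\epsilon^{-1}+r^{-2}+\log(1/r)\lesssim\epsilon^{-1}$.

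Let $\ell(a)$ equal $1$ for $a\le r$ and $0$ for $a\ge\sqrt r$, and be affine in $\log a$ between. Define
$$
W(z)=\min\big\{\max(\epsilon,|z-z_+|),\ \max(\delta,|z-z_-|)\big\}\ge w(z),
$$
$$
\theta_1=(P_+-P_-)\,\chi(x'/W),\qquad
\Upsilon=\max\Big\{\ell(|x'|),\ \chi\Big(\frac{x-x_-}{4\delta}\Big)\Big\},\qquad\theta=\theta_1\Upsilon .
$$
Then $\theta$ is supported in the cylinder above and equals $P_+-P_-$ in the tube. So $v\cdot\nabla\theta=f$.

We have $\int_{|z|\le2}|\nabla\Upsilon|^2\lesssim1/\log(1/r)+\delta$. Next, $|\nabla\theta_1|\lesssim W^{-1}1_{|x'|\le2W}$, so each cross-section contributes $O(1)$ to $\int|\nabla\theta_1|^2$. On the support of $\Upsilon$, the gradient $\nabla\theta_1$ vanishes unless $W\le\max(\sqrt r,8\delta)$. These values of $z$ form a set of length $\lesssim\sqrt r+\delta$. Altogether,
$$
\|\nabla\theta\|_2^2\lesssim\delta+1/\log(1/\epsilon),
$$
which completes the steady case.

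**Packets.** Take $r=\max\{\delta,\epsilon^{(d-2)/d}\}$. By (3.1), it suffices to solve
$$
\partial_t\theta+v\cdot\nabla\theta=f\quad\text{with}\quad\int|v|^2\lesssim\epsilon^{2-d},\qquad\|\nabla\theta\|_2^2\lesssim r^{d-2}. \tag{3.4}
$$
The source will emit hot packets and absorb cold ones, while the sink does the opposite. Introduce
$$
\tau=r^{-d}t,\qquad S_\pm(z)=r^{-d}\int_{z_\pm}^zw^{d-1}.
$$
Then $(\partial_t+b\cdot\nabla)(S_\pm-\tau)=0$. The support of $f_\pm$ and the adjacent region where $w\ne r$ both lie in $\{|S_\pm|\le1\}$. Where $w=r$ we have $S_\pm'=1/r$.

Fix a Lipschitz $\phi\ge0$, supported in $[-2/3,2/3]$, with $\sum_{n\in\mathbb Z}\phi(\cdot+n)=1$. A hot packet of age $\tau$ is
$$
\theta^h(\tau)=\begin{cases}
P_+\,q(y)\,\phi(S_+-\tau)&\tau\le3,\\
\text{a translate of }q(x'/r)\,\phi(z/r)&3\le\tau\le5,\\
(1-P_-)\,q(y)\,\phi(S_--\tau+8)&\tau\ge5.
\end{cases}
$$
In the middle stage the packet is *in flight*. Its center moves along the axis at constant speed from $S_+=3$ to $S_-=-3$. The three formulas agree at the transition times, and $\theta^h=0$ unless $-2<\tau<10$.

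A cold packet $\theta^c$ is defined by exchanging the subscripts $+$ and $-$ and changing the overall sign. It flies at constant speed from $S_-=3$ to $S_+=-3$ along the polygon with intermediate vertices $(2,0)$, $(2,e)$, $(-2,e)$, $(-2,0)$. Here $e$ is a unit vector in $\mathbb R^{d-1}$. Set
$$
\theta=\sum_{n\text{ even}}\theta^h(\tau-n)+\sum_{n\text{ odd}}\theta^c(\tau-n).
$$

Suppose that $v$ equals the translation velocity on each packet in flight, and equals $b$ on all other packets. Then (3.2) gives
$$
\begin{aligned}
(\partial_t+v\cdot\nabla)\theta^h&=f_+\phi(S_+-\tau)-f_-\phi(S_--\tau+8),\\
(\partial_t+v\cdot\nabla)\theta^c&=f_+\phi(S_+-\tau+8)-f_-\phi(S_--\tau).
\end{aligned}
$$
Summing over the packets and using the partition of unity gives the equation in (3.4). At each time, $\theta$ is supported in boundedly many pieces of length $O(r)$, and $|\nabla\theta|$ is at most a constant over the local width. Hence $\|\nabla\theta\|_2^2\lesssim r^{d-2}$.

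It remains to construct $v$. At any time, one hot and one cold packet are in flight. Let their ages be $3+a$ and $3+a'$, with $a,a'\in[0,2)$. All other packets lie in the tube over the intervals
$$
I_+=\{-\tfrac{11}3+a'\le S_+\le\tfrac53+a\},\qquad I_-=\{-\tfrac{11}3+a\le S_-\le\tfrac53+a'\}.
$$
The flight speeds exceed $r^{1-d}$, the speed of $b$ in the straight part of the tube. So the flying hot packet lies in $\{S_+\ge\frac73+a\}\cap\{S_-\le-\frac{13}3+a\}$. Its distance in $z$ from $I_\pm$ is at least $2r/3$. The same holds for the flying cold packet on the first and last legs of its path. On the other legs, it is at distance at least $1/2$ from all other packets.

Take $Q=1$ on $I_+\cup I_-$, falling linearly to zero within distance $r/4$. To $v[Q]$ add, for each flying packet with center $X$, the divergence-free field
$$
v_i=\frac1{d-1}\sum_j\partial_j\Big[\tilde\chi\,\big(\dot X_i(x_j-X_j)-\dot X_j(x_i-X_i)\big)\Big]. \tag{3.5}
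$$
Here $\tilde\chi$ is a cutoff equal to $1$ on the packet and vanishing at distance $r/4$ from it. This field equals $\dot X$ on the packet. The three fields have disjoint supports, so their sum has the required values.

By (3.3), $v[Q]$ has energy $\lesssim\epsilon^{2-d}$. Since $|\dot X|\lesssim r^{-d}$, each field (3.5) has energy $\lesssim r^{-d}\le\epsilon^{2-d}$. This proves (3.4) and the theorem. ∎

## 4. Stirring an arbitrary source

The middle regime of Theorem 3.1 scales as $Pe^{-1}$. We now show that this rate is always available. Flows with the same rate were constructed for cold-walled planar domains and sufficiently regular sources in [8, 9].

**Theorem 4.1.** *Let $d\ge2$, and let $f\in L^1\cap H^{-1}$ be mean-free. For all $Pe>0$,*
$$
\mathcal D(f,Pe)\lesssim\frac{\|f\|_{\mathcal H^1}\|f\|_{H^{-1}}}{Pe}.
$$
*If $d\ge3$, then also $\mathcal D(f,Pe)\lesssim\|f\|_{p_*}^2/Pe$, where $p_*=4d/(3d+2)$. Both bounds are achieved by bounded, time-periodic flows.*

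### 4.1. Random eddies

We split the source into dipoles and assign an eddy to each. The eddies reverse direction at independent random times, which controls their interactions. The resulting estimate is an instance of the variational method for non-symmetric generators [11, 12]. Markovian velocity fields are studied in [13], and heat transfer by white-in-time flows in [14].

**Proposition 4.2.** *Let $B_\alpha$ be finitely many balls, with radii $\ell_\alpha$ and $2B_\alpha\subset\Omega$. Let $e_\alpha$ be unit vectors. Let $F_\alpha$ be Lipschitz functions supported in $B_\alpha$, with*
$$
|F_\alpha|+\ell_\alpha|\nabla F_\alpha|\le c_\alpha\ell_\alpha^{1/2},\qquad c_\alpha>0.
$$
*Put $f_0=\sum e_\alpha\cdot\nabla F_\alpha$ and $g=\sum c_\alpha1_{2B_\alpha}$. Then, for mean-free $f\in L^1\cap H^{-1}$,*
$$
\mathcal D(f,Pe)\lesssim\frac{\|g\|_{4/3}^2}{Pe}+\|f-f_0\|_{H^{-1}}^2 .
$$

*Proof.* Let $G_\alpha$ be the supremum of the averages of $g$ over balls containing $2B_\alpha$. Then
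$$
\int_{2B_\alpha}g\lesssim G_\alpha|B_\alpha|,\qquad
G_\alpha\lesssim G_\beta\quad\text{if }2B_\alpha\cap2B_\beta\ne\emptyset\text{ and }\ell_\beta\le\ell_\alpha. \tag{4.1}
$$
Since $G_\alpha\le Mg$ on $2B_\alpha$, the maximal theorem gives
$$
I:=\sum c_\alpha G_\alpha^{1/3}|B_\alpha|\le\int g\,(Mg)^{1/3}\lesssim\|g\|_{4/3}^{4/3}.
$$

**The flow.** For $\lambda>0$, define speeds and reversal rates by
$$
U_\alpha=\lambda c_\alpha^{1/2}G_\alpha^{1/6},\qquad\nu_\alpha=\lambda G_\alpha^{2/3}/\ell_\alpha .
$$
Call $\alpha$ *active* if $\nu_\alpha\ell_\alpha^2\ge1$. Formula (3.5) supplies divergence-free fields $W_\alpha$, supported in $2B_\alpha$ and equal to $e_\alpha$ on $B_\alpha$, with $|W_\alpha|\lesssim1$.

For active $\alpha$, let $\sigma_\alpha(t)$ be independent stationary random signs that flip at rate $\nu_\alpha/2$. Set
$$
u=\sum_{\rm active}\sigma_\alpha U_\alpha W_\alpha,\qquad\text{so that}\qquad\mathbb E\int|u|^2\lesssim\lambda^2I .
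$$

The generator $\mathcal S$ of the signs acts on $\sigma_A=\prod_{\alpha\in A}\sigma_\alpha$ as multiplication by $-\nu_A$, where $\nu_A=\sum_{\alpha\in A}\nu_\alpha$. For functions $\Psi=\sum_A\sigma_A\Psi_A(x)$ with mean-free $\Psi_A\in H^1$, define the Hilbert norm
$$
\|\Psi\|_+^2=\sum_A\|\nabla\Psi_A\|_2^2+\nu_A\|\Psi_A\|_2^2 .
$$
Let $\|\cdot\|_-$ be its dual norm under the pairing $\mathbb E\int$. By Lax–Milgram, there is a weak solution of the Neumann problem
$$
-\Delta\Psi-\mathcal S\Psi-u\cdot\nabla\Psi=f .
$$
It satisfies $\mathbb E\int f\Psi=\|\Psi\|_+^2$.

For any trial function $\eta$, test this equation against $\Psi+\eta$. Antisymmetry of $u\cdot\nabla$ gives
$$
(\Psi,\Psi+\eta)_+=\mathbb E\int(f-u\cdot\nabla\eta)(\Psi+\eta).
$$
Consequently,
$$
\|\Psi\|_+\le2\|\eta\|_++\|f-u\cdot\nabla\eta\|_-. \tag{4.2}
$$

**The trial function.** Take $\eta=\sum_{\rm active}\sigma_\alpha F_\alpha/U_\alpha$, with its spatial mean subtracted. Since $\ell_\alpha^{-2}\le\nu_\alpha$ for active indices,
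$$
\|\eta\|_+^2\lesssim\sum\nu_\alpha c_\alpha^2\ell_\alpha|B_\alpha|/U_\alpha^2=I/\lambda .
$$
The residual is
$$
f-u\cdot\nabla\eta=(f-f_0)+\nabla\cdot\sum_{\rm inactive}F_\alpha e_\alpha-\sum_{\substack{\alpha\ne\beta\\ \rm active}}\sigma_\alpha\sigma_\beta R_{\alpha\beta},\qquad
R_{\alpha\beta}=\frac{U_\beta}{U_\alpha}W_\beta\cdot\nabla F_\alpha .
$$

For inactive $\alpha$ we have $|F_\alpha|\le\lambda^{-1/2}c_\alpha G_\alpha^{-1/3}$. Expand the square, order each pair by radius, and apply (4.1):
$$
\Big\|\sum_{\rm inactive}F_\alpha e_\alpha\Big\|_2^2\lesssim\frac1\lambda\sum_\alpha c_\alpha G_\alpha^{-2/3}\int_{B_\alpha}g\lesssim\frac I\lambda .
$$

The squared $\|\cdot\|_-$ norm of the last part of the residual is at most $2\sum\|R_{\alpha\beta}\|_2^2/(\nu_\alpha+\nu_\beta)$. Whenever $2B_\alpha$ meets $2B_\beta$,
$$
\frac{U_\beta^2}{\nu_\alpha+\nu_\beta}\lesssim\lambda c_\beta\ell_\alpha G_\alpha^{-1/3}.
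$$
Indeed, if $\ell_\beta\ge\ell_\alpha$, keep $\nu_\alpha$ in the denominator and use $G_\beta\lesssim G_\alpha$. If $\ell_\beta<\ell_\alpha$, keep $\nu_\beta$ and use $G_\beta\gtrsim G_\alpha$. It follows that
$$
\sum_{\alpha\ne\beta}\frac{\|R_{\alpha\beta}\|_2^2}{\nu_\alpha+\nu_\beta}
\lesssim\sum_\alpha\frac{c_\alpha^2}{\ell_\alpha U_\alpha^2}\,\lambda\ell_\alpha G_\alpha^{-1/3}\int_{B_\alpha}g\lesssim\frac I\lambda .
$$
Thus (4.2) yields
$$
\|\Psi\|_+^2\lesssim I/\lambda+\|f-f_0\|_{H^{-1}}^2. \tag{4.3}
$$

**A deterministic flow.** Solve (1.1) with the random velocity and $T(0)=0$. The energy identity and Poincaré's inequality give $\|T(t)\|_2\le C_f$ for every flow. They also give $\int_0^L\|\nabla T\|_2^2\le\int_0^L\int fT$. By Dynkin's formula and the equation for $\Psi$,
$$
\frac d{dt}\mathbb E\int T\,\Psi(\sigma(t))=\|\Psi\|_+^2-\mathbb E\int fT .
$$
Therefore
$$
\mathbb E\,\frac1L\int_0^L\|\nabla T\|_2^2\,dt\le\|\Psi\|_+^2+O(1/L).
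$$

By Markov's inequality, some sample path on $[0,L]$ has energy and dissipation each at most three times its expectation. Extend this path periodically. On each period, $T$ is the sum of the solution with zero initial data and a source-free solution. The latter has total dissipation at most $C_f^2/2$. The periodic flow therefore has $|\Omega|\langle|\nabla T|^2\rangle\le6\|\Psi\|_+^2+O(1/L)$.

Choose $\lambda=cPe/\sqrt I$ to meet the energy constraint, and let $L\to\infty$. Since $I^{3/2}\lesssim\|g\|_{4/3}^2$, the claim follows from (4.3). ∎

### 4.2. Proof of Theorem 4.1

For $j\ge0$, let $\varphi_{j,k}=\varphi(2^jx-k)$, $k\in\mathbb Z^d$, be a smooth partition of unity with compact supports. Whenever the support of $\varphi_{j,k}$ meets $\Omega$, choose a ball of radius $\sim2^{-j}$ within distance $C2^{-j}$ of it, with its double inside $\Omega$. Let $\beta_{j,k}$ be a standard bump of unit mass on that ball. At level $j=-1$, use the single function $\varphi=1$ and one fixed interior bump. Define
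$$
f_j=\sum_k\Big(\int f\varphi_{j,k}\Big)\beta_{j,k}.
$$
Then $f_{-1}=0$, and
$$
f_{j+1}-f_j=\sum_{k,k'}\Big(\int f\varphi_{j,k}\varphi_{j+1,k'}\Big)\big(\beta_{j+1,k'}-\beta_{j,k}\big). \tag{4.4}
$$

We first check that $f_j\to f$ in $H^{-1}$. The dual operator is $\xi\mapsto\xi_j=\sum_k(\int\xi\beta_{j,k})\varphi_{j,k}$. Sobolev extension and Poincaré's inequality give
$$
\|\nabla\xi_j\|_2+2^j\|\xi_j-\xi\|_2\lesssim\|\nabla\xi\|_2 .
$$
Hence $f\mapsto f_j$ is uniformly bounded on $H^{-1}$, and converges on the dense subset of mean-free $L^2$ functions. This proves the convergence.

Because $\Omega$ is Lipschitz, the two bumps in any nonzero term of (4.4) are joined by a chain of boundedly many balls of radius $\sim2^{-j}$. Their doubles lie in $\Omega$, and consecutive balls overlap in a ball of comparable size. Translate and dilate one bump into the other along this chain. This writes their difference as a bounded number of terms $e\cdot\nabla F$, each supported in one ball, with
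$$
|F|+2^{-j}|\nabla F|\lesssim2^{j(d-1)}.
$$
So every $f_J$ has the form required in Proposition 4.2. Uniformly in $J$,
$$
g(x)\lesssim\sum_{j\ge-1}2^{-j/2}a_j(x),\qquad a_j(x)=2^{jd}\max\Big|\int f\varphi_{j,k}\varphi_{j+1,k'}\Big|,
$$
where the maximum is over products supported within distance $C2^{-j}$ of $x$.

Let $\mathcal Mf$ be the grand maximal function of $f$, which satisfies $\|\mathcal Mf\|_1\lesssim\|f\|_{\mathcal H^1}$ [15, Chapter III]. Let $H=M(1_\Omega|\nabla\Delta^{-1}f|)$, so that $\|H\|_2\lesssim\|f\|_{H^{-1}}$. The definition of $\mathcal M$ and an integration by parts give
$$
a_j\lesssim\min\{\mathcal Mf,\ 2^jH\}.
$$
Summing the two geometric series, as in Hedberg's inequality [16], yields $g\lesssim(\mathcal Mf)^{1/2}H^{1/2}$. By Hölder's inequality,
$$
\|g\|_{4/3}^2\lesssim\|f\|_{\mathcal H^1}\|f\|_{H^{-1}} .
$$

Alternatively, $a_j(x)\lesssim2^{jd}\int_{B(x,C2^{-j})}|f|$, so $g\lesssim|x|^{\frac12-d}*|f|$. If $d\ge3$, then $p_*>1$ and $1/p_*=\frac34+\frac1{2d}$. The Hardy–Littlewood–Sobolev inequality gives $\|g\|_{4/3}\lesssim\|f\|_{p_*}$.

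Apply Proposition 4.2 with $f_0=f_J$ and $J$ large to obtain both bounds. ∎

## 5. The slowest possible decay

We finally combine the lower and upper bounds.

**Theorem 5.1.** *Let $d\ge3$, and let $\mathcal W_p(Pe)$ be the supremum of $\mathcal D(f,Pe)$ over bounded mean-free $f$ with $\|f\|_p\le1$.*

1. *For all $Pe>0$, we have $\mathcal W_{p_*}(Pe)\sim Pe^{-1}$, and $\mathcal W_p(Pe)=\infty$ for $1\le p<p_*$.*
2. *If $p_*<p<2d/(d+2)$, then $\mathcal W_p(Pe)\gtrsim Pe^{-\alpha}$ for large $Pe$, where $\alpha=\frac{4d(p-1)}{(d-2)p}\in(1,2)$.*
3. *There is a mean-free $f\in\mathcal H^1\cap H^{-1}$ such that, for all large $Pe$,*
$$
\frac1{Pe\,\log^2Pe}\lesssim\mathcal D(f,Pe)\lesssim\frac1{Pe}.
$$

*Remark 5.1.* For the source in statement 3, bound (1.2) gives only $Pe^{-2}$. By [1, Lemma 4.1], the solvability hypothesis of the asymptotic principle [1, Theorem 4.1] fails for this source, whichever velocity space is used there.

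*Proof.* The upper bounds follow from Theorem 4.1.

For statements 1 and 2, take $f=1_{B_\epsilon}/|B_\epsilon|-1/|\Omega|$, with $B_\epsilon$ centered at a fixed interior point. Apply Theorem 2.1 with $U=\Omega$ and a cutoff $\xi$ at scale $\epsilon$. Since $m\sim1$ and $V\sim1$, for small $\epsilon$ we get
$$
\frac{\mathcal D(f,Pe)}{\|f\|_p^2}\gtrsim\frac{\epsilon^{2d(1-1/p)}}{\epsilon^{d-2}+\epsilon^{(d-2)/2}Pe+\epsilon^{d-2}Pe^2}.
$$
The left side is invariant under rescaling the amplitude of $f$. Note that $2d(1-1/p_*)=(d-2)/2$. Letting $\epsilon\to0$ proves statement 1. Choosing $\epsilon^{(d-2)/2}=1/Pe$ proves statement 2.

For statement 3, consider the model source
$$
h_\epsilon=\frac{1_{B_\epsilon}}{|B_\epsilon|}-\frac{1_{B_1}}{|B_1|}.
$$
Telescoping over dyadic radii writes it as a sum of $O(\log(1/\epsilon))$ bounded multiples of Hardy atoms. So $\|h_\epsilon\|_{\mathcal H^1}\lesssim\log(1/\epsilon)$. It is also the divergence of a radial field supported in $B_1$, with squared $L^2$ norm $\lesssim\epsilon^{2-d}$.

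For all large $k$, choose disjoint cubes in $\Omega$ of side $\sim2^{-k}$, and put
$$
\epsilon_k=\exp(-2^k),\qquad A_k=2^{-k}k^{-2}.
$$
Divide the $k$th cube into $n_k=N_k^d$ equal cubes, with inscribed balls of radius $\rho_k\sim2^{-k}/N_k$. In each ball place a copy of $h_{\epsilon_k}$, dilated in an $L^1$-preserving way and multiplied by $A_k/n_k$. Set $K_k=(\epsilon_k\rho_k)^{d-2}$. Since $n_kK_k\sim N_k^2(2^{-k}\epsilon_k)^{d-2}$, and $\epsilon_k$ is doubly exponentially small, we can choose $N_k$ so that
$$
n_kK_k\sim k^2A_k^2 .
$$
Let $f$ be the sum of all these copies. Their supports are disjoint, and
$$
\|f\|_{\mathcal H^1}\lesssim\sum_kA_k2^k<\infty,\qquad\|f\|_{H^{-1}}^2\lesssim\sum_k\frac{A_k^2}{n_kK_k}\sim\sum_kk^{-2}<\infty .
$$

Fix a flow with $\langle|u|^2\rangle\le Pe^2$, and fix a level $k$. In at least half of the balls at this level, $\overline{\int|u|^2}\le2|\Omega|Pe^2/n_k$. Apply Theorem 2.1 in each such ball, with a cutoff at scale $\epsilon_k\rho_k$. There
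$$
m\sim A_k/n_k,\qquad K\sim K_k,\qquad s\sim m\rho_k^{-d/2},\qquad V\sim\epsilon_k^{d-2}\rho_k^d .
$$
The hypothesis holds because $\|\xi\|_2^2\sim\epsilon_k^2V$. Summing over these balls gives
$$
\langle|\nabla T|^2\rangle\gtrsim\frac{A_k^2}{k^2A_k^2+kA_kPe+\epsilon_k^{2(d-2)/d}Pe^2}.
$$
Choose $k$ with $4\log Pe\le2^k<8\log Pe$. The first and third terms in the denominator are then at most $1$, while the second is at least $1$ for large $Pe$. Hence
$$
\langle|\nabla T|^2\rangle\gtrsim\frac{A_k}{k\,Pe}=\frac1{2^kk^3Pe}\gtrsim\frac1{Pe\,\log^2Pe}.\qquad∎
$$

## 6. Conclusion

In three or more dimensions, the Hardy norm does not govern optimal heat transfer, even when the flow may depend on time. Nonlinear test functions detect the cost of carrying undiluted hot fluid. The resulting bound gives the exact scaling law for a concentrated source and sink. Together with (1.2) and the random-eddy construction, it shows that the optimal dissipation of a nonzero source in $\mathcal H^1\cap H^{-1}$ lies between multiples of $Pe^{-2}$ and $Pe^{-1}$, and that the exponent one cannot be improved.

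Several questions are not settled here. We have no formula for the optimal dissipation of an arbitrary source. Statement 2 of Theorem 5.1 is only a lower bound, and statement 3 leaves a logarithmic gap. We also do not know whether unsteady flows achieve $Pe^{-2}$ for every bounded source. Finally, our lower bound needs $d\ge3$, and it remains open whether unsteady flows always saturate (1.2) in the plane.
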